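\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Db}{D_{\mathrm{ball}}}
\title{The Isoperimetric Profile for Small Volumes under a Lower Ricci Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection{The isoperimetric profile, known results}

\begin{Def}
Let $M$ be a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge2$. Write $|E|$ and $P(E)$ for the volume and the perimeter of a set. The \emph{isoperimetric profile} is
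\[I(v)=\inf\{P(E):|E|=v\},\]
and a set attaining the infimum is a \emph{solution}. The Euclidean profile is $I_0(v)=n\omega_n^{1/n}v^{(n-1)/n}$, where $\omega_n$ is the volume of the unit ball of $\R^n$. The \emph{deficit} of $M$ at scale $r$ is
\[D(r)=1-\frac{I(\omega_nr^n)}{I_0(\omega_nr^n)}.\]
\end{Def}

Bounded smooth domains give the same infimum \cite{MN}. We write $B(p,s)$ for geodesic balls and $B_s$ for Euclidean balls about the origin. When the Ricci curvature is bounded below, we put
\[
S=\sup_M\Sc,\qquad \vartheta=\lim_{s\to0}\,\inf_{p\in M}\frac{|B(p,s)|}{\omega_ns^n}\in[0,1],\qquad \gamma_n=\frac1{2n(n+2)}.
\]
The following is known about small volumes.
\begin{enumerate}
\item On a compact manifold, Nardulli \cite[Theorem 1]{N1} reduced the problem to the minimization of a function on $M$. He used a family of domains called pseudo-balls, related to the spheres of Ye \cite{Ye}. Both his work and that of Druet \cite{Dr} give
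\begin{equation}\label{druet}
D(r)=\gamma_nSr^2+o(r^2).
\end{equation}
\item These results extend to noncompact manifolds with uniform higher order bounds on the metric \cite{N2}. Nardulli and Osorio Acevedo \cite{NO} obtain \eqref{druet} under $C^3$ bounded geometry. Their arXiv version treats bounded sectional curvature with positive injectivity radius.
\item For bounded Ricci curvature and positive injectivity radius, Morpurgo, Nardulli and Qin \cite{MNQ} prove $D(r)=O(r)$. They expect that the constant can be taken arbitrarily small.
\item For Ricci curvature bounded below and positive injectivity radius, Morpurgo and Qin \cite{MQ} prove $D(r)=O(r^a)$ for all $a<1$. They ask whether the sharp Sobolev inequality corresponding to $a=1$ holds.
\item For Ricci curvature bounded below and $\inf_p|B(p,1)|>0$, Antonelli, Pasqualetto, Pozzetta and Semola \cite[Theorem 1.3]{APPS2} prove
\begin{equation}\label{apps}
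\lim_{r\to0}D(r)=1-\vartheta^{1/n}.
\end{equation}
\end{enumerate}

\subsection{Results}

We study the reduction to finite dimension on an arbitrary complete manifold with Ricci curvature bounded below. Two subclasses play a special role. In the first one, $\varepsilon_n>0$ is the dimensional constant in Anderson's regularity theorem \cite{An}.
\begin{itemize}
\item[(A)] $-(n-1)\le\Ric\le n-1$, and $|B(p,s)|\ge(1-\varepsilon_n)\omega_ns^n$ for all $p$ and all $s\le1$.
\item[(B)] $\Ric\ge-(n-1)$, and the injectivity radius is at least $1$.
\end{itemize}
If the Ricci curvature is bounded below, $S<\infty$ and $\vartheta=1$, then (A) holds after rescaling. No bound on the sectional curvature or the injectivity radius is assumed in (A).

\begin{Thm}\label{T1}
There is $r_0>0$, depending only on $n$, with the following property. If $M$ satisfies \textup{(A)}, there is a smooth family of domains $\beta(p,r)$ of volume $\omega_nr^n$, for $p\in M$ and $0<r<r_0$, such that the smooth function $f(p,r)=P(\beta(p,r))$ satisfies
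\[I(\omega_nr^n)=\inf_{p\in M}f(p,r).\]
The map $p\mapsto\beta(p,r)$ is a bijection from the set of minimum points of $f(\cdot,r)$ onto the set of solutions of volume $\omega_nr^n$. Under isometries of $M$, $\beta$ is equivariant and $f$ is invariant.
\end{Thm}

Both sets may be empty if $M$ is not compact. Corollary \ref{C1} below shows that, under a lower Ricci bound, Theorem \ref{T1} applies after rescaling to every manifold with $D(r)=O(r^2)$.

The second theorem is an asymptotic reduction that needs no additional hypothesis. Define $\Db(r)\le D(r)$ in the same way as $D(r)$, taking the infimum over geodesic balls only.

\begin{Thm}\label{T2}
On every complete manifold with Ricci curvature bounded below,
\[D(r)-\Db(r)=o\big(|D(r)|+r^2\big)\qquad\text{as }r\to0.\]
\end{Thm}

For $\vartheta<1$ this follows easily from \eqref{apps}. The new case is $\vartheta=1$, where the deficit tends to zero at a rate that is not known in advance.

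\subsection{Pseudo-balls and the heat kernel}

The construction in \cite{N1} uses normal coordinates, which are not suited to (A). We use the heat kernel $K_t$ instead. Set
\[X_{p,r}(y)=2r^2\,\nabla_p\log K_{r^2}(p,y)\in T_pM.\]
In $\R^n$ this equals $y-p$.

\begin{Def}
Let $|E|=\omega_nr^n$. A point $p$ is a \emph{center} of $E$ if $E\subset B(p,2r)$ and $\int_EX_{p,r}=0$. A smooth domain $E$ with center $p$ is a \emph{pseudo-ball} if the mean curvature of its boundary is
\[H=\lambda+\langle\xi,X_{p,r}\rangle\qquad\text{for some }\lambda\in\R,\ \xi\in T_pM.\]
\end{Def}

The domain $\beta(p,r)$ will be the only nearly round pseudo-ball with center $p$ and volume $\omega_nr^n$.

\subsection{Harmonic coordinates and geometric measure theory}

We use the following published results.
\begin{itemize}
\item[(Q1)] \cite{An,AC}. Fix $n<\tau<\infty$. Under (A) or (B), every point is the origin of harmonic coordinates on $B_{\rho_0}$ in which $g(0)=g_0$ and $\frac12g_0\le g\le2g_0$, where $g_0$ is the Euclidean metric. Moreover $\|g\|_{W^{2,\tau}}\le C$ under (A), and $\|g\|_{W^{1,\tau}}\le C$ under (B). The constants $\rho_0$ and $C$ depend only on $n$ and $\tau$.
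\item[(Q2)] The regularity theorem for almost minimizers \cite{Bo,SS}, in the following form. Let a sequence of metrics on $B_3$ tend to $g_0$ in $C^1$. Let $B_{1-o(1)}\subset E\subset B_{1+o(1)}$, and suppose that $P(E)\le P(E')+C|E\triangle E'|$ whenever $E\triangle E'\subset B_2$ has diameter below a fixed constant. Then $\partial E$ is eventually a radial graph over $\Sp$, bounded in $C^{1,a}$ for some $a>0$.
\item[(Q3)] \cite{FJ}. Let $E\subset\R^n$ have finite Euclidean perimeter $P_0(E)$, outer normal $\nu$, and volume between $\omega_n/2$ and $2\omega_n$. There is a ball $B$ of the same volume, with center $y$, such that
\[|E\triangle B|^2+\int_{\partial^*E}\Big|\nu-\frac{x-y}{|x-y|}\Big|^2\le C(n)\big(P_0(E)-P_0(B)\big).\]
\item[(Q4)] \cite{APPS1}. If $\Ric\ge-(n-1)$ and $\inf_p|B(p,1)|>0$, then $I$ is continuous and $II''+(I')^2/(n-1)\le n-1$ in the viscosity sense.
\end{itemize}

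\subsection{The profile near zero}

The profile is governed by a weighted average of the scalar curvature. Put
\[
\Sc_r(p)=\frac{\int_{B(p,r)}(r^2-d(p,\cdot)^2)\Sc}{\int_{B(p,r)}(r^2-d(p,\cdot)^2)},\qquad S(r)=\sup_{p\in M}\Sc_r(p).
\]
The weight is the potential of the Euclidean ball in the work of Miao and Tam \cite{MT}.

\begin{Thm}\label{T3}
There are $C$ and $r_0$, depending only on $n$, such that for $0<r<r_0$,
\[
|D(r)-\gamma_nr^2S(r)|\le
\begin{cases}
C\,r^4\log^2r&\text{under \textup{(A)}},\\[2pt]
C\,r^{2+\frac1{2n}}\,(1+|S(r)|)&\text{under \textup{(B)}}.
\end{cases}
\]
For $n\ge4$ the first bound is optimal: for every small $r$ there is a manifold satisfying \textup{(A)} with $\Sc\le0$ and $D(r)\ge c(n)r^4\log^2r$, where $c(n)>0$.
\end{Thm}

\begin{Cor}\label{C1}
Let $M$ be complete with Ricci curvature bounded below. If $S<\infty$ and $\vartheta=1$, then \eqref{druet} holds. In every other case $D(r)/r^2\to+\infty$ and $\Db(r)/D(r)\to1$.
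\end{Cor}

The next corollary answers the question of Morpurgo and Qin.

\begin{Cor}\label{C2}
Let $M$ be complete and noncompact, with Ricci curvature bounded below and positive injectivity radius. Then $D(r)=O(r)$. For $1\le p<n$ there is a constant $C_M$ such that
\[\|u\|_{np/(n-p)}\le K(n,p)\|\nabla u\|_p+C_M\|u\|_p\qquad\text{for all }u\in W^{1,p}(M),\]
where $K(n,p)$ is the best Euclidean Sobolev constant.
\end{Cor}

Two questions are not settled here, both in the case $\vartheta=1$, $S=\infty$. We do not know whether the exact reduction of Theorem \ref{T1} persists. We also do not know whether $D(r)\sim\gamma_nr^2S(r)$ without a bound on the injectivity radius. That would give $\sup_p\int_{B(p,1)}|\Sc|<\infty$, a bound of the kind predicted in \cite[Conjecture 2.18]{Nab}.

\subsection{Plan and conventions}

\begin{enumerate}
\item Section 1 constructs pseudo-balls under (A), and shows that each has least perimeter among nearly round domains with the same volume and center.
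\item Section 2 compares approximate solutions with geodesic balls under a lower Ricci bound.
\item Section 3 proves the theorems and their corollaries.
\end{enumerate}
Uniform statements are proved along arbitrary sequences of manifolds, points and scales. We omit the index, pass freely to subsequences, and write $o(1)$ for a quantity tending to zero along the sequence. Unless otherwise stated, constants depend only on $n$ and on fixed auxiliary radii and exponents.

\section{Pseudo-balls under bounded Ricci curvature}

In this section $M$ satisfies (A), $r\to0$, and the metric is multiplied by $r^{-2}$. Thus $\Ric=o(1)$, and the prescribed volume is $\omega_n$. We write $X_p$ for $X_{p,1}$ in the new metric.

A \emph{chart at $p$} is a dilate of the coordinates (Q1). In it, $g\to g_0$ in $C^{1,1/2}$ on every fixed ball. Since the Christoffel symbols tend to zero, transition maps between such charts are $o(1)$-close in $C^2$ to rigid motions. We put
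\[E_u=\{t\theta:\theta\in\Sp,\ 0\le t<1+u(\theta)\}.\]

\subsection{The center}

\begin{Lem}\label{center}
In a chart, $X_p(y)\to y-p$ in $C^1_{loc}$, jointly in $(p,y)$. A set $E$ of volume $\omega_n$ with $B(q,1-o(1))\subset E\subset B(q,1+o(1))$ has exactly one center, and its distance from $q$ is $o(1)$.
\end{Lem}

\begin{proof}
The kernel satisfies the Li--Yau Gaussian bounds and the equation $2\partial_tK=\Delta_{M\times M}K$. By Schauder estimates it subconverges in $C^2_{loc}$ in both space variables, for $t>0$. The limit solves the Euclidean heat equation, has Gaussian bounds and has unit mass, so it is the Euclidean kernel. This gives the first assertion.

In a chart at $q$, the map $p\mapsto\int_EX_p$ is therefore $C^1$-close to $p\mapsto-\omega_np$ on $B_3$. It has exactly one zero there, and this zero tends to the origin. Every center of $E$ lies in $B_3$.
\end{proof}

\subsection{Existence}

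\begin{Lem}\label{exist}
In a chart at $p$ there is a pseudo-ball $E_u$ with center $p$, volume $\omega_n$ and $\|u\|_{C^{2,1/2}}=o(1)$.
\end{Lem}

\begin{proof}
Consider the map from a neighborhood of $(0,n-1,0)$ in $C^{2,1/2}(\Sp)\times\R\times\R^n$ to $C^{0,1/2}(\Sp)\times\R\times\R^n$ given by
\[
\mathcal F(u,\lambda,\xi)=\Big(\big(H-\lambda-\langle\xi,X_p\rangle\big)\big|_{\partial E_u},\ |E_u|-\omega_n,\ \int_{E_u}X_p\Big).
\]
Its Euclidean version $\mathcal F_0$ vanishes at $(0,n-1,0)$, where its differential is the isomorphism
\[
(k,\lambda,\xi)\mapsto\Big(-\Delta k-(n-1)k-\lambda-\xi\cdot\theta,\ \int k,\ \int k\theta\Big).
\]
Fix a small closed ball $\mathcal N$ about this point on which $\mathcal F_0$ is invertible. We have $\mathcal F-\mathcal F_0=o(1)$ uniformly on $\mathcal N$. Hence $\mathcal F_0^{-1}\circ(\mathcal F_0-\mathcal F)$ maps $\mathcal N$ into an $o(1)$-neighborhood of its center.

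In the $C^2$ topology, $\mathcal N$ is compact and convex. The map is continuous in this topology, because $\mathcal F$ and $\mathcal F_0$ are continuous from $C^2$ to $C^0$ and $\mathcal F_0$ is injective on the compact set $\mathcal N$. Schauder's fixed point theorem gives a zero of $\mathcal F$. It is smooth by elliptic regularity.
\end{proof}

\subsection{Minimality, uniqueness and smoothness}

We have no pointwise bound on $\partial^2g$. This causes no harm, because the second variation sees $\partial^2g$ only through the Ricci tensor.

\begin{Lem}\label{convex}
There is $\varepsilon_1(n)>0$ such that the following holds for small $r$. In a chart at $p$, let $E_{u_0}$ and $E_{u_1}$ be smooth domains with center $p$, volume $\omega_n$ and $\|u_i\|_{C^2}<\varepsilon_1$. If $E_{u_0}$ is a pseudo-ball, then
\[P(E_{u_1})\ge P(E_{u_0})+c(n)\|u_1-u_0\|_{H^1}^2 .\]
\end{Lem}

\begin{proof}
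Let $\ell=\lambda+\langle\xi,X_p\rangle$ be the function in the equation of $E_{u_0}$. That equation gives $|\lambda-(n-1)|+|\xi|=O(\varepsilon_1)$. Put $k=u_1-u_0$, $u_t=u_0+tk$, $\Sigma_t=\partial E_{u_t}$ and
\[L(t)=P(E_{u_t})-\int_{E_{u_t}}\ell .\]
The velocity of $\Sigma_t$ is the radial field $Z=k(\theta)\theta$. Write $Z=\psi\nu+Z^T$, with $\nu$ the outer unit normal and $Z^T$ tangent. Then $L'=\int_{\Sigma_t}(H-\ell)\psi\,dA$, so $L'(0)=0$.

The measure $\psi\,dA=k(1+u_t)^{n-1}\sqrt{\det g}\,d\theta$ has $t$-derivative $O(k^2)\,d\theta$. We also have $H-\ell=O(\varepsilon_1)$ and $Z\ell=O(\varepsilon_1|k|)$. Finally,
\[\partial_tH=-\Delta\psi-\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)\psi+Z^TH .\]
The last term contributes
\[
\int_{\Sigma_t}\psi\,Z^TH=-\int_{\Sigma_t}\big(H-(n-1)\big)\dv(\psi Z^T)=O(\varepsilon_1)\|k\|_{H^1}^2 .
\]
Since $\psi$ is $k$ times a function that is $O(\varepsilon_1)$-close to $1$ in $C^1$, we obtain
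\begin{equation}\label{second}
L''(t)=\int_{\Sp}\big(|\nabla k|^2-(n-1)k^2\big)+O(\varepsilon_1)\|k\|_{H^1}^2 .
\end{equation}
The two domains have the same volume and center, so
\begin{equation}\label{orth}
\Big|\int k\Big|+\Big|\int k\theta\Big|\le C\varepsilon_1\|k\|_{L^2}.
\end{equation}
The eigenvalue of $\Sp$ that follows $n-1$ is $2n$. Hence $L''\ge c\|k\|_{H^1}^2$ if $\varepsilon_1$ is small. To conclude, note that $\ell$ has the same integral over both domains.
\end{proof}

\begin{Prop}\label{family}
The pseudo-ball of Lemma \ref{exist} does not depend on the chart. Regarded as a domain $\beta(p,r)$ of the original manifold, it is equivariant under isometries and smooth in $(p,r)$. The map $p\mapsto\beta(p,r)$ is injective.
\end{Prop}

\begin{proof}
By Lemma \ref{convex}, a given chart at $p$ contains only one pseudo-ball $E_u$ with center $p$, volume $\omega_n$ and $\|u\|_{C^2}<\varepsilon_1$. The pseudo-ball of Lemma \ref{exist} satisfies this bound in every chart at $p$. This proves independence of the chart and equivariance. Injectivity follows from Lemma \ref{center}.

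The differential of $\mathcal F$ at this pseudo-ball is Fredholm of index zero. Let $(k,\dot\lambda,\dot\xi)$ be in its kernel. The last two equations say that $\int\psi\,dA=0$ and $\int\psi X_p\,dA=0$, which gives \eqref{orth}. Multiplying the first equation by $\psi$ and integrating gives $L''(0)=0$. So $k=0$ by \eqref{second}, and then $\dot\lambda=0$ and $\dot\xi=0$.

On a fixed manifold, $g$ and $X_{p,r}$ are smooth. The implicit function theorem gives a smooth local family of pseudo-balls, which coincides with $\beta$ by uniqueness.
\end{proof}

\section{Approximate solutions are close to geodesic balls in shape and in perimeter}

\subsection{The setting}

Put $R=100$. In this section we consider a sequence of complete manifolds and numbers $0<\delta\to0$ such that
\begin{equation}\label{setting}
\Ric\ge-(n-1)\delta,\qquad |M|>\omega_nR^n,\qquad I\ge(1-\delta)I_0\ \text{ on }(0,\omega_nR^n].
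\end{equation}

Let $A_t$ be the $t$-neighborhood of a set $A$. By the coarea formula, $(|A_t|/\omega_n)^{1/n}$ grows at speed at least $1-\delta$ until it reaches $R$. Together with Bishop's inequality, this shows that $V(s)=|B(p,s)|$ satisfies
\begin{equation}\label{vol}
V(s)=\omega_ns^n(1+O(\delta)),\qquad V'(s)=n\omega_ns^{n-1}(1+O(\delta))
\end{equation}
for $s\le0.9R$. We also have $V'(s+)\le P(B(p,s))\le V'(s-)$. The first inequality counts the smooth part of the sphere, and the second is lower semicontinuity of the perimeter. In particular $D(1)=O(\delta)$.

Put $b_p=\frac12d(p,\cdot)^2$ and $\mu_p=n-\Delta b_p$. By Laplacian comparison, $\mu_p$ is a measure, and on the same range of radii
\begin{equation}\label{mu}
\mu_p\ge-C\delta,\qquad \mu_p(B(p,s))=nV(s)-sV'(s)\le C\delta\quad\text{for a.e. }s.
\end{equation}

By \eqref{vol}, Colding's theorem \cite{Co} and the canonical Reifenberg theorem \cite[Theorem 7.10]{CJN}, each point $q$ has a harmonic map $\Phi:B(q,20)\to\R^n$ with $\Phi(q)=0$ and the following properties.
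\begin{itemize}
\item It is a homeomorphism onto an open set containing $B_{19}$, and it changes distances by $o(1)$.
\item The image of the Riemannian measure tends to Lebesgue measure.
\item The matrix $\langle\nabla\Phi_i,\nabla\Phi_j\rangle$ is bounded and tends to the identity in measure.
\end{itemize}
Limits of functions and measures are taken through $\Phi$. For a test function $\chi$ on $\R^n$, the function $\Delta(\chi\circ\Phi)$ is bounded and tends to $\Delta\chi$ in measure.

We use the standard consequences of a lower Ricci bound: the Poincar\'e and mean value inequalities \cite{SC}, the Cheng--Yau gradient estimate, Rellich compactness, and the strong $W^{1,2}_{loc}$ subconvergence of bounded harmonic functions to a harmonic limit \cite{AH}. We also use Moser's weak Harnack inequality in the following form. There is $\alpha(n)>1$ such that, if $F\ge0$ and $\Delta F\le1$ on a ball, then on a smaller concentric ball $B'$,
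\begin{equation}\label{harnack}
\|F\|_{W^{1,\alpha}(B')}\le C\big(1+\inf_{B'}F\big).
\end{equation}

\subsection{The shape of approximate solutions}

\begin{Def}
A set $E$ of volume $\omega_n$ is an \emph{approximate solution} if, for some smooth $\phi\ge0$ with $|\nabla\phi|\le\delta^3$, it minimizes $P(E)+\int_E\phi$ among sets of this volume, and $P(E)+\int_E\phi\le I(\omega_n)+\delta^3$.
\end{Def}

Solutions are approximate solutions, with $\phi=0$. Approximate solutions always exist, with perimeter arbitrarily close to $I(\omega_n)$. To see this, take $\phi=t\phi_0$, where $\phi_0\ge0$ is smooth and proper and $|\nabla\phi_0|\le1$. A minimizer exists because no volume can escape to infinity. The minimum tends to $I(\omega_n)$ as $t\to0$, by comparison with bounded sets.

We take $E$ open. The regular part of $\partial E$ has mean curvature $H=\lambda-\phi$ for a constant $\lambda$. As in Gromov's proof of the L\'evy--Gromov inequality \cite{Gr}, every boundary point touched by a ball is regular. Hence the Heintze--Karcher comparison \cite{HK} applies on both sides of $\partial E$. This method is also used in \cite{APPS1,APPS2}.

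\begin{Prop}\label{shape}
For an approximate solution $E$ there is a point $q$ such that
\[B(q,1-o(1))\subset E\subset B(q,1+o(1)),\]
$\phi\le2\delta$ on $B(q,R)$, and $\lambda=n-1+O(\delta)$. There is also $\rho=1+O(\delta)$ such that $w=\rho-d(\cdot,\partial E)$ is positive on $E$ and, with $W(s)=|E\cap\{w<s\}|$,
\begin{equation}\label{inner}
\Delta(w^2/2)\ge n\ \text{ in }E,\qquad W'(s)\le P(E)(s/\rho)^{n-1}\ \text{ for a.e. }s<\rho .
\end{equation}
\end{Prop}

\begin{proof}
Put $\kappa=\sqrt\delta$, and let $E^+$ be the $1$-neighborhood of $E$. Since $H\le\lambda$,
\begin{equation}\label{outer}
\omega_n(2-\delta)^n\le|E^+|\le\omega_n+P(E)\int_0^1\Big(\cosh\kappa t+\frac{\lambda\sinh\kappa t}{(n-1)\kappa}\Big)_+^{n-1}dt .
\end{equation}
As $P(E)\le n\omega_n+C\delta$, this gives $\lambda\ge n-1-C\delta$. Define $\rho$ by $(n-1)\kappa\coth\kappa\rho=\lambda-3\delta$. Then $\rho\le1+C\delta$.

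Let $E'=E\cap\{\phi\le\delta\}$, so that $|E\setminus E'|\le\delta^2$. By \eqref{vol}, $E$ contains no ball of radius $2$. So at a boundary point nearest to $x\in E'$ we have $H\ge\lambda-2\delta$. By comparison, $w(x)>0$, and the Jacobian at $x$ of the inward normal exponential map is at most $(\sinh\kappa w/\sinh\kappa\rho)^{n-1}\le(w/\rho)^{n-1}$. Therefore
\[\omega_n-\delta^2\le|E'|\le\frac{P(E)\rho}n\Big(1-\big(\inf_{E'}w/\rho\big)^n\Big).\]
It follows that $\rho=1+O(\delta)$, that $\lambda=n-1+O(\delta)$, and that $w(q)=o(1)$ for some $q\in E'$. This gives the first inclusion and the bound on $\phi$.

Now \eqref{outer} gives $|E^+|\le2^n\omega_n+C\delta$, while $E^+\supset B(q,2-o(1))$. Thus $|E^+\setminus B(q,2)|=o(1)$. Suppose that some $x\in E$ has $d(x,q)\ge1+\eta$, with $0<\eta<1$ fixed. Then $B(x,1)\setminus B(q,2)$ contains a ball of radius $\eta/4$: this is clear if $d(x,q)\ge3$, and is seen through $\Phi$ otherwise. That contradicts \eqref{vol}, so the second inclusion holds.

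Hence $H\ge\lambda-2\delta$ on the whole regular boundary, and the inward comparison holds throughout $E$. It gives $w>0$, the bound on $W'$, and $\Delta w\ge(n-1)\kappa\coth\kappa w\ge(n-1)/w$ in the sense of barriers, hence of distributions.
\end{proof}

\subsection{A linearization lemma}

\begin{Lem}\label{lin}
Let $\Phi(p)\to0$, $s\le10$ and $0<N\to0$. Suppose that on every ball $B(p,s')$ with fixed $s'<s$,
\[|\nabla\zeta|\le C,\qquad\Delta\zeta\ge-CN,\qquad\|\zeta\|_{L^1}\le CN .\]
Then on these balls $\|\zeta\|_{W^{1,\alpha}}\le CN$ and $\int(\zeta^2+|\nabla\zeta|^2)=o(N)$. Along a subsequence, $\zeta/N\to z$ in $L^1_{loc}(B_s)$, and
\[\Delta\zeta/N\to\Delta z,\qquad\langle\nabla b_p,\nabla\zeta\rangle/N\to x\cdot\nabla z\]
as measures. If $z=0$, then $\sup_{B(p,s')}\zeta\le o(N)$.
\end{Lem}

\begin{proof}
The mean value inequality gives $\zeta\le CN$ locally. Applying \eqref{harnack} to a multiple of $C-\zeta/N$ gives the $W^{1,\alpha}$ bound, and so the limit $z$. Testing against $\chi\circ\Phi$ shows that $\Delta\zeta/N$ has locally bounded mass and tends to $\Delta z$.

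The gradient bound and the $L^1$ bound imply that $\zeta\to0$ locally uniformly. Hence $\int\zeta^2=o(N)$, and
\[
\int\chi(\Phi)|\nabla\zeta|^2=\frac12\int\zeta^2\Delta(\chi\circ\Phi)-\int\chi(\Phi)\,\zeta\,d(\Delta\zeta)=o(N).
\]
The function $b_p-\frac12|\Phi|^2$ tends to zero uniformly, and its Laplacian has locally bounded mass. By the same identity its gradient, which is bounded, tends to zero in measure. So we may replace $\nabla b_p$ by $\sum\Phi_i\nabla\Phi_i$ and integrate by parts:
\[\frac1N\int\chi(\Phi)\langle\nabla b_p,\nabla\zeta\rangle\to-\int z\,\dv(\chi x).\]
The last assertion follows from $\sup_{B(y,t)}\zeta\le C\fint_{B(y,2t)}|\zeta|+CNt^2$, with $t$ fixed and arbitrarily small.
\end{proof}

\subsection{The perimeter of approximate solutions}

\begin{Prop}\label{compare}
Under \eqref{setting}, $D(1)\le\Db(1)+o(\delta)$.
\end{Prop}

\begin{proof}
Take $E,q,w,W$ as in Proposition \ref{shape}, and center $\Phi$ at $q$. Then $w\to|x|$ uniformly.

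\emph{Step 1: choice of the ball.} Fix a nonzero radial test function $\chi\ge0$ supported in $B_{1/2}$. The continuous map
\[y\mapsto\int\chi(\Phi)\,\Phi\,\big(\tfrac12w^2-b_{\Phi^{-1}(y)}\big)\]
converges uniformly on $\overline B_{1/4}$ to a positive multiple of the identity. By Brouwer's theorem it has a zero $y\to0$. Put $p=\Phi^{-1}(y)$, $d=d(p,\cdot)$, $V(s)=|B(p,s)|$ and $\zeta=\frac12(w^2-d^2)$. Then
\begin{equation}\label{eik}
\int\chi(\Phi)\,\Phi\,\zeta=0,\qquad\langle\nabla b_p,\nabla\zeta\rangle-\zeta+\tfrac12|\nabla\zeta|^2=0 .
\end{equation}
The second identity holds almost everywhere in $E$, because $|\nabla w|=|\nabla d|=1$.

Integrating \eqref{inner} from $0$ and from $\rho$ gives
\begin{equation}\label{Wbound}
\omega_n(s/\rho)^n-C\delta(\rho-s)\le W(s)\le\omega_ns^n+C\delta .
\end{equation}
For almost every $s$, the nonnegative measure $\Delta(w^2/2)-n$ has mass $sW'-nW\le C\delta$ on $\{w<s\}$. With \eqref{mu}, this shows that $\Delta\zeta\ge-C\delta$, and that $\Delta\zeta$ has mass $O(\delta)$ on $B(p,s)$ for each fixed $s<1$.

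\emph{Step 2: $\zeta$ is of order $\delta$.} Note that $\zeta(p)>0$, and put $N=\delta+\sup_{B(p,1/4)}\zeta=o(1)$. Where $d=1/4$ we have $w-d\le8N$. Since $w$ is $1$-Lipschitz, $w-d$ does not increase along minimizing geodesics from $p$. Thus $\zeta\le CN$ on $B(p,s)$ for each fixed $s<1$. As $\zeta(p)>0$, \eqref{harnack} gives $\|\zeta\|_{L^1}\le CN$ on such balls.

So Lemma \ref{lin} applies, and by \eqref{eik} the limit satisfies $x\cdot\nabla z=z$. Suppose that $N/\delta\to\infty$. Then $z$ is also harmonic, hence linear, hence zero by the first identity in \eqref{eik}. The lemma then gives $N\le\delta+o(N)$, which is absurd.

Therefore $N=O(\delta)$. Along a subsequence, $\zeta/\delta$ tends to a function $z$ that is homogeneous of degree one, and $\int\zeta^2=o(\delta)$ locally.

\emph{Step 3: comparison of volumes.} Let $F'$ be a test function on $(\frac12,1)$, with primitive $F$ satisfying $F(1)=0$. By Taylor's formula,
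\[
\frac1\delta\int F'(V-W)\,ds=\frac1\delta\int_E\big(F(w)-F(d)\big)\to\int F'(|x|)\frac z{|x|}\,dx=c\int F's^{n-1}ds ,
\]
where $c$ does not depend on $F$. So $(V-W)/\delta\to cs^{n-1}$ in the sense of distributions. For any constant $Q=1+O(\delta)$, it follows from \eqref{vol} and \eqref{Wbound} that
\[
\big(V'-QI_0(V)\big)-\big(W'-QI_0(W)\big)=(V-W)'-\frac{n-1}s(V-W)+O(\delta^2).
\]
The operator on the right annihilates $s^{n-1}$. Hence this expression is $o(\delta)$ in the sense of distributions on $(\frac12,1)$.

\emph{Step 4: conclusion.} Fix a small $\eta>0$. The constants below do not depend on $\eta$. By \eqref{inner} and \eqref{Wbound}, $W'\le QI_0(W)$ on $(1-\eta,1-\eta/2)$, with $Q=1-D(1)+C\eta\delta$. By Step 3, some $s$ in this interval satisfies
\[V'(s)\le(Q+o(\delta))I_0(V(s)).\]
Let $s_1=1+O(\delta)$ be the radius with $V(s_1)=\omega_n$. The Bishop--Gromov inequality and \eqref{vol} give
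\[
V'(s_1-)\le(1+C\eta\delta)(s_1/s)^{n-1}V'(s),\qquad V(s_1)\ge(1-C\eta\delta)(s_1/s)^nV(s).
\]
Hence $P(B(p,s_1))\le n\omega_n\big(1-D(1)+C\eta\delta+o(\delta)\big)$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{From one scale to the next}

The error in Proposition \ref{compare} involves the deficit at the larger scale $R$. The next estimate will show that the deficit cannot grow abruptly with the scale. Step 1 of its proof follows ideas of \cite{CC,CJN}.

\begin{Prop}\label{double}
Assume \eqref{setting}. Assume also that, for some $0<\varepsilon\le\delta$,
\[\Ric\ge-(n-1)\varepsilon,\qquad I\ge(1-\varepsilon)I_0\ \text{ on }(0,\omega_nR^{-n}].\]
Then $\Db(1)\le C(n)\varepsilon+o(\delta)$.
\end{Prop}

\begin{proof}
We may assume that $\varepsilon/\delta\to\sigma\in[0,1]$. Put $s_0=1/(2R)$.

\emph{Step 1: smoothing the distance.} On functions with constant Laplacian, consider the nonnegative quadratic form
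\[\mathcal B(F)=\Big|\nabla^2F-\frac{\Delta F}ng\Big|^2+\Ric(\nabla F,\nabla F)+(n-1)\varepsilon|\nabla F|^2 .\]
Put $\Pi(F)=\frac12|\nabla F|^2-F$. If $\Delta F=n$, Bochner's formula reads
\begin{equation}\label{bochner}
\mathcal B(F)=\Delta\Pi(F)+(n-1)\varepsilon|\nabla F|^2 .
\end{equation}

Let $(s,N)$ be either $(10,\delta)$ or $(s_0,\varepsilon)$. For any point $q$, the proof of \eqref{mu} gives $\mu_q\ge-C\varepsilon$ and $|\mu_q|(B(q,s))\le CN$. Solve $\Delta\zeta=\mu_q$ with $\zeta\in W^{1,2}_0(B(q,s))$. By the isoperimetric inequality in \eqref{setting}, the inverse of the Dirichlet Laplacian of this ball is uniformly bounded on $L^\infty$. By duality, $\|\zeta\|_{L^1}\le CN$.

The function $F=b_q+\zeta$ solves $\Delta F=n$, so its gradient is locally bounded. Lemma \ref{lin} applies, and
\[\Pi(F)=\langle\nabla b_q,\nabla\zeta\rangle-\zeta+\tfrac12|\nabla\zeta|^2\]
is $O(N)$ in $L^\alpha_{loc}$. By \eqref{bochner}, $\int\mathcal B(F)\le CN$ on smaller balls.

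From now on, fix a point $p$, center $\Phi$ at $p$, and let $F$ and $\zeta$ correspond to $p$ and $(10,\delta)$. Let $z$, $\bar\mu=\Delta z$ and $\nu$ be the limits of $\zeta/\delta$, $\mu_p/\delta$ and $\mathcal B(F)/\delta$. Then $\Pi(F)/\delta\to x\cdot\nabla z-z$ weakly in $L^\alpha_{loc}$, so
\begin{equation}\label{transport}
\nu=x\cdot\nabla\bar\mu+\bar\mu+(n-1)\sigma|x|^2,\qquad\bar\mu\ge-C\sigma,\qquad|\bar\mu|(B_{s_0})\le C\sigma .
\end{equation}
In particular $\nu(B_{s_0/2})\le C\sigma$. We now extend this bound to $B_4$.

\emph{Step 2: comparison with the small scale.} Let $x_0\in\overline B_4$ and $\varrho=s_0/10$. Let $F_0,F_1,\dots,F_n$ be the functions of Step 1 for $(s_0,\varepsilon)$, at the points with coordinates $x_0,x_0+\varrho e_1,\dots,x_0+\varrho e_n$. On $U=B(\Phi^{-1}(x_0),\varrho)$, the harmonic functions $y_i=(F_0-F_i)/\varrho$ converge to the coordinate functions, up to constants. Their Gram matrix $G=(\langle\nabla y_i,\nabla y_j\rangle)$ therefore has a mean $\overline G$ on $U$ that tends to the identity.

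So we can choose bounded constants $\xi_i$ and $c$ such that, with
\[\widetilde F=F_0+\sum\xi_iy_i+c,\qquad\psi=F-\widetilde F,\]
the functions $\psi$ and $\langle\nabla\psi,\nabla y_i\rangle$ have mean zero on $U$. The function $\psi$ is harmonic with bounded gradient, and
\[
\int_U\mathcal B(\widetilde F)\le C\varepsilon,\qquad\int_U\Big(|\nabla^2\psi|^2+\sum|\nabla^2y_i|^2\Big)\le C\delta .
\]
By the Poincar\'e inequality, $\int_U\langle\nabla\psi,\nabla y_i\rangle^2\le C\delta$ and $\int_U|G-\overline G|^2\le C\delta$. Where $G\ge\frac12$, the first bound controls $|\nabla\psi|^2$. By the second bound, the rest of $U$ has volume at most $C\delta$. Hence $\|\psi\|^2_{W^{1,2}(U)}\le C\delta$.

Let $\bar\psi$ be the harmonic limit of $\psi/\sqrt\delta$ on $x_0+B_\varrho$. Since $\mathcal B(\psi)=\frac12\Delta|\nabla\psi|^2+(n-1)\varepsilon|\nabla\psi|^2$, the measures $\mathcal B(\psi)/\delta$ tend to $|\nabla^2\bar\psi|^2dx$. As $\mathcal B$ is a nonnegative quadratic form, every Borel set $A\subset x_0+B_{\varrho/2}$ satisfies
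\begin{equation}\label{twoside}
\nu(A)\le2\int_A|\nabla^2\bar\psi|^2+C\sigma,\qquad\int_A|\nabla^2\bar\psi|^2\le2\nu(A)+C\sigma .
\end{equation}

\emph{Step 3: propagation along rays.} We have
\[\langle\nabla F,\nabla\psi\rangle-\psi=\Pi(F)+\tfrac12|\nabla\psi|^2-\Pi(\widetilde F).\]
The first two terms on the right are $O(\delta)$ in $L^1(U)$. The third is within $C\sqrt\varepsilon$ of a constant in $L^2(U)$, because $\nabla\Pi(\widetilde F)=(\nabla^2\widetilde F-g)\nabla\widetilde F$. Dividing by $\sqrt\delta$, we find that the harmonic function $x\cdot\nabla\bar\psi-\bar\psi$ is within $C\sqrt\sigma$ of a constant in $L^1$. Its Hessian therefore satisfies
\[|(x\cdot\nabla+1)\nabla^2\bar\psi|\le C\sqrt\sigma\quad\text{on }x_0+B_{\varrho/2}.\]

Put $t=1-\varrho/20$. Integration along rays gives $|\nabla^2\bar\psi(x)|\le|\nabla^2\bar\psi(tx)|+C\sqrt\sigma$ on $x_0+B_{\varrho/4}$. By \eqref{twoside}, $\nu(A)\le C\nu(tA)+C\sigma$ for Borel subsets $A$ of this ball. For $s\le4$, cut $B_s$ into a bounded number of such sets, with varying $x_0$. This gives
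\[\nu(B_s)\le C\nu(B_{ts})+C\sigma .\]
A bounded number of iterations yields $\nu(B_4)\le C\sigma$.

\emph{Step 4: conclusion.} Test \eqref{transport} against a smooth radial function $\chi$ supported in $B_4$, equal to $|x|^{1-n}\Theta(|x|)$ for $|x|\ge s_0/2$. Here $\Theta$ is nonincreasing and $\Theta'=-1$ on $[0,3]$. For $|x|\ge s_0/2$ we have
\[-(n-1)\chi-x\cdot\nabla\chi=-|x|^{2-n}\Theta'\ge0,\]
and we obtain $|\bar\mu|(B_3)\le C\sigma$.

By \eqref{mu}, $nV-sV'\le C\varepsilon+o(\delta)$ for almost every $s\le2$. We integrate this from $s_0$, where $V(s_0)\ge\omega_ns_0^n-C\varepsilon$. On $[s_0,2]$ we get first $V\ge\omega_ns^n-C\varepsilon-o(\delta)$, and then $V'\ge n\omega_ns^{n-1}-C\varepsilon-o(\delta)$. By Bishop's inequality, the ball of volume $\omega_n$ about $p$ has radius $s_1\ge1-C\varepsilon$. Its perimeter is at least $V'(s_1+)\ge n\omega_n-C\varepsilon-o(\delta)$.
\end{proof}

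\section{Application to complete Riemannian manifolds}

\subsection{Reduction to geodesic balls}

\begin{proof}[Proof of Theorem \ref{T2}]
Normalize the metric so that $\Ric\ge-(n-1)$.

Suppose first that $\vartheta<1$. We have $\limsup D\le1-\vartheta^{1/n}$. This is \eqref{apps} if $\inf_p|B(p,1)|>0$, and it is trivial otherwise, since then $\vartheta=0$. Choose $p=p(r)$ with $|B(p,r/2)|\le(\vartheta+o(1))\omega_n(r/2)^n$, and let $s\ge r/2$ satisfy $|B(p,s)|=\omega_nr^n$. By the Bishop--Gromov inequality,
\[\frac{P(B(p,s))}{n\omega_nr^{n-1}}\le r\coth s\le\frac rs+r .\]
If $s\le\sqrt r$, the same inequality gives $r^n\le(\vartheta+o(1))s^n$. Otherwise $r/s\le\sqrt r$. So $\Db$ and $D$ both tend to $1-\vartheta^{1/n}>0$.

Now let $\vartheta=1$. Then $D\to0$ by \eqref{apps}. Put
\[m(r)=r^2+\sup_{0<s\le r}D(s)\ge r^2 .\]
The metric $r^{-2}g$ satisfies the hypotheses of Propositions \ref{compare} and \ref{double}, with $\delta=m(Rr)$ and $\varepsilon=\max\{r^2,m(r/R)\}\le R^2m(r/R)$. Thus
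\begin{equation}\label{two}
D(r)\le\Db(r)+o(m(Rr)),\qquad\Db(r)\le Cm(r/R)+o(m(Rr)).
\end{equation}
Since $m$ is increasing, there are $\Lambda\ge R^3$ and $r_1>0$ such that
\[m(r)\le\frac\Lambda2\,m(r/R)+\frac1{2\Lambda}\,m(Rr)\qquad\text{for }r<r_1 .\]
If $m(r)\ge\Lambda m(r/R)$, this gives $m(Rr)\ge\Lambda m(r)$. Iterating up to the scale $r_1$ then gives $m(r)\le(r/r_1)^3m(Rr_1)$, which contradicts $m(r)\ge r^2$ when $r$ is small. Therefore $m(Rr)\le\Lambda m(r)$ for all small $r$.

By (Q4), $I(v)^{n/(n-1)}-Cv^{1+2/n}$ is concave near $0$ for a suitable $C$. It vanishes at $0$, so $(1-D(r))^{n/(n-1)}-C'r^2$ is nonincreasing for small $r$. Hence $m(r)\le D(r)+Cr^2$. The first inequality in \eqref{two} now proves the theorem.
\end{proof}

\subsection{Reduction to pseudo-balls}

Under (A) or (B), the metric $r^{-2}g$ satisfies \eqref{setting} with $\delta\to0$ uniformly as $r\to0$. This is the argument of B\'erard and Meyer \cite{BM}. By (Q1), for each $\varepsilon>0$ we can cover $M$, with bounded multiplicity, by $(1+\varepsilon)$-bi-Lipschitz charts of a fixed size. A partition of unity and the Euclidean Sobolev inequality then give
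\[I_0(|E|)\le(1+C\varepsilon)P(E)+C(n,\varepsilon)|E|.\]

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\beta$ from Proposition \ref{family}, and work with the metric $r^{-2}g$. Let $E$ be an approximate solution. By Proposition \ref{shape} and Lemma \ref{center}, it has a center $p$, and $B_{1-o(1)}\subset E\subset B_{1+o(1)}$ in a chart at $p$.

Let $E\triangle E'\subset B_2$ have small diameter, and assume $P(E')\le P(E)$. A coordinate dilation of ratio $1+O(|E\triangle E'|)$ gives $E'$ the volume $\omega_n$. Since $g$ and $\phi$ are bounded in $C^1$, minimality yields $P(E)\le P(E')+C|E\triangle E'|$.

By (Q2), $E=E_u$ with $u$ bounded in $C^{1,a}$, and we may take $a\le1/2$. Schauder estimates for $H=\lambda-\phi$ show that $u$ is smooth and bounded in $C^{2,a}$. As $u\to0$ uniformly, $\|u\|_{C^2}\to0$.

Lemma \ref{convex} now gives $P(E)\ge P(\beta(p,r))$, with equality only if $E=\beta(p,r)$. The perimeters of approximate solutions come arbitrarily close to the profile, so $I(\omega_nr^n)=\inf f(\cdot,r)$ in the original metric. If $E$ is a solution, equality holds. Then $E=\beta(p,r)$ and $p$ minimizes $f(\cdot,r)$. Conversely, every minimum point gives a solution. The remaining assertions are in Proposition \ref{family}.
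\end{proof}

\subsection{Expansion of the profile}

Assume (A) or (B), and put
\[\mathfrak m=1+\sup_pr^{-n}\int_{B(p,r)}|\Ric| .\]
Under (A), $\mathfrak m\le C$.

\begin{Lem}\label{mass}
Under \textup{(B)} and for small $r$, $\mathfrak m$ is comparable to $1+|S(r)|$, and $\mathfrak m\le C/r$.
\end{Lem}

\begin{proof}
The function $\Sc+n(n-1)$ is nonnegative and controls $|\Ric|$ up to constants. The weight defining $\Sc_r(p)$ is at least $3r^2/4$ on $B(p,r/2)$. The first claim follows by covering.

Put $\mathcal R(\xi)=\Ric(\xi,\xi)+n-1\ge0$ on unit vectors. Every geodesic $c$ minimizes on $[-\frac12,\frac12]$, so the second variation formula gives $\int_{-1/4}^{1/4}\mathcal R(\dot c)\,dt\le C$. Restrict this integral to $|t|\le r$, and integrate over unit initial vectors based in $B(p,2r)$. By invariance of the Liouville measure,
\[r\int_{B(p,r)}\big(\Sc+n(n-1)\big)\le Cr^n .\qedhere\]
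\end{proof}

Fix a small $\theta>0$, and define
\[
\begin{array}{llll}
\text{under (A):}&\alpha'=1,&\eta=r^2|\log r|,&\eta'=\eta,\\[2pt]
\text{under (B):}&\alpha'=n+\frac14,&\eta=\mathfrak m\,r^{2-2\theta},&\eta'=r^{1-2\theta}.
\end{array}
\]
From now on $\alpha$ is the exponent conjugate to $\alpha'$. In both cases $\eta\le C\eta'$.

\begin{Lem}\label{chart}
Every point is the origin of coordinates on $B_5$ in which $r^{-2}g=g_0+h$, with
\[\|h\|_{W^{1,\alpha}}\le C\eta,\qquad\|h\|_{L^\infty}+\|h\|_{W^{1,\alpha'}}\le C\eta' .\]
\end{Lem}

\begin{proof}
Start from (Q1) with $\tau=n/\theta$. In harmonic coordinates, $g^{ab}\partial_a\partial_bg_{ij}=-2\Ric_{ij}+O(|\partial g|^2)$.

Assume (B). The Euclidean Laplacian of $g$ can be written as $J+\dv Y$, with $|J|\le C(|\Ric|+|\partial g|^2)$ and $|Y|\le C|g-g_0||\partial g|$. For $r\le s\le\rho_0$, covering and Morrey's inequality give
\[
\fint_{B_s}|J|\le C(\mathfrak m+s^{-2\theta}),\qquad\Big(\fint_{B_s}|Y|^\alpha\Big)^{1/\alpha}\le Cs^{1-2\theta}.
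\]
Split $J$ and $Y$ over $B_{20r}$ and the dyadic annuli around it. Then $g$ is the sum of the corresponding Newtonian potentials and of a harmonic term. On $B_{10r}$ we have the following bounds.
\begin{itemize}
\item The potential of an annulus of radius $s$ has second derivatives at most $C(\mathfrak m+s^{-2\theta})$.
\item The harmonic term has second derivatives at most $C\mathfrak m$, since its norm in $L^1(B_{\rho_0})$ is at most $C\mathfrak m$.
\item The gradient of the innermost potential has $L^\alpha$ mean at most $Cr(\mathfrak m+r^{-2\theta})$. This follows from the Young and Calder\'on--Zygmund inequalities, since $1<\alpha<n/(n-1)$.
\end{itemize}
There are $O(|\log r|)$ annuli. So on $B_{10r}$, $\partial g$ differs from its average by at most $C\eta/r$ in $L^\alpha$ mean.

Under (A), take $Y=0$. Since $|g-g_0|\le Cs$ on $B_s$, we have $\fint_{B_s}|J|^\tau\le C$. The same decomposition, with H\"older's inequality for the innermost term, bounds the oscillation of $\partial g$ on $B_{10r}$ by $Cr|\log r|=C\eta/r$.

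Now dilate the coordinates by $1/r$. By the Poincar\'e inequality, the rescaled metric is $g_0+L+e$ on $B_{10}$, where $L$ is affine and $\|e\|_{W^{1,\alpha}}\le C\eta$. The size $|L|$ of the coefficients of $L$ is $O(r)$ under (A) and $O(r^{1-\theta})$ under (B). In both cases $|L|^2\le C\eta$.

A polynomial change of coordinates of degree two, fixing the origin and $O(|L|)$-close to the identity, normalizes $g_0+L$ at the origin and removes its Christoffel symbols there. It turns $g_0+L$ into $g_0+O(|L|^2)$ in $C^1$. This proves the first bound. Under (A) it implies the second. Under (B), the rescaled metric is $O(r^{1-\theta})$-close to $g_0$ in $W^{1,\tau}$, both before and after the change of coordinates.
\end{proof}

In the rescaled metric, put $\mathcal D(E)=P(E)-(n-1)|E|-\omega_n$. This equals $P(E)-n\omega_n$ when $|E|=\omega_n$. The symbol $\Sc_r$ still refers to the original metric.

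\begin{Lem}\label{ball}
In the coordinates of Lemma \ref{chart}, let $B$ be a Euclidean ball with center $y\in B_1$ and radius $s=1+O(\eta)$. Then
\[\mathcal D(B)=-n\omega_n\gamma_nr^2\Sc_r(y)+O(\eta\eta').\]
\end{Lem}

\begin{proof}
For the metric $g_0$ we have $\mathcal D(B)=O((s-1)^2)$. Put $N=(x-y)/|x-y|$. The trace inequality gives $\int_{\partial B}|h|^2\le C\eta\eta'$, so
\[\mathcal D(B)=\frac12\int_{\partial B}\big(\tr h-h(N,N)\big)-\frac{n-1}2\int_B\tr h+O(\eta\eta').\]
Put $\chi=s^2-|x-y|^2$. Two integrations by parts give
\[
\int_B\chi\,(\partial_i\partial_jh_{ij}-\Delta\tr h)=-2s\int_{\partial B}\big(\tr h-h(N,N)\big)+2(n-1)\int_B\tr h .
\]
The rescaled scalar curvature $r^2\Sc$ differs from $\partial_i\partial_jh_{ij}-\Delta\tr h$ by terms of the form $\dv O(|h||\partial h|)+O(|\partial h|^2)$. Since $\chi$ vanishes on $\partial B$, they contribute $O(\eta\eta')$ by H\"older's inequality. Thus
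\[\mathcal D(B)=-\frac14\int_B\chi\,r^2\Sc\,dx+O(\eta\eta').\]
Finally, $\int_{B_5}r^2|\Sc|\le C\mathfrak mr^2\le C\eta$. The weight $\chi_+\,dx$ differs uniformly by $O(\eta')$ from the Riemannian weight $(1-d(y,\cdot)^2)_+\,d\mathrm{vol}$, whose integral is $2\omega_n/(n+2)+O(\eta')$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{T3}]
Apply Lemma \ref{ball} at any point, to the coordinate ball about the origin with Riemannian volume $\omega_n$. This gives $D(r)\ge\gamma_nr^2S(r)-C\eta\eta'$.

For the reverse bound, let $E$ be an approximate solution. Use Lemma \ref{chart} at the point $q$ of Proposition \ref{shape}. Let $B$ be the ball given by (Q3), and put $e=P_0(E)-P_0(B)=o(1)$. The radius of $B$ is $1+O(\eta)$, and its center $y$ is $o(1)$. So $E\triangle B$ and both boundaries stay at distance at least $1/2$ from $y$.

We have $P(E)=P_0(E)+\int_{\partial^*E}\Psi(x,\nu)$, with Euclidean normal and area, where
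\[\Psi(x,\nu)=\sqrt{\det g}\,\sqrt{g^{ij}\nu_i\nu_j}-|\nu| .\]
Put $Z(x)=\nabla_\nu\Psi(x,N(x))$. Since $\Psi$ is homogeneous of degree one in $\nu$, for unit $\nu$ we have
\[|\Psi(x,\nu)-Z\cdot\nu|\le C|h||\nu-N|^2 .\]
Also $|\dv Z|\le C(|h|+|\partial h|)$ on $E\triangle B$. The Riemannian volumes of $E$ and $B$ differ by at most $C\int_{E\triangle B}|h|$. The divergence theorem, (Q3) and the inequalities of H\"older and Young now give
\begin{align*}
\mathcal D(E)-\mathcal D(B)&\ge e-C\eta'e-C\int_{E\triangle B}(|h|+|\partial h|)\\
&\ge\frac e2-C\eta\,e^{1/(2\alpha')}\ \ge\ -C\eta^{1+1/(2\alpha'-1)} .
\end{align*}
Apply Lemma \ref{ball}, and let $P(E)$ approach the profile. We obtain
\[|D(r)-\gamma_nr^2S(r)|\le C\eta\eta'+C\eta^{1+1/(2\alpha'-1)} .\]
Under (A), the right side is $Cr^4\log^2r$. Under (B), it is at most $C\mathfrak m\,r^{2-2\theta+(1-2\theta)/(2n-1/2)}$. The exponent exceeds $2+\frac1{2n}$ if $\theta=\theta(n)$ is small, and Lemma \ref{mass} finishes the proof.
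\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $S<\infty$ and $\vartheta=1$, then (A) holds after rescaling. We have $S(r)\le S$, and $\Sc_r(p)\to\Sc(p)$ for each $p$. So $S(r)\to S$, and \eqref{druet} follows.

If $\vartheta<1$, we have seen that $D$ has a positive limit. If $S=\infty$, small balls about any fixed $p$ give $\liminf D(r)/r^2\ge\gamma_n\Sc(p)$. In both cases $D(r)/r^2\to\infty$, and Theorem \ref{T2} gives $\Db/D\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Theorem \ref{T3} and Lemma \ref{mass} give $D(r)=O(r)$. By \cite[Theorems 2 and 3]{MNQ}, the stated Sobolev inequality holds as soon as $I/I_0\to1$ and $I(v)\ge(1-Cv^{1/n})I_0(v)$ for small $v$.
\end{proof}

\subsection{The logarithm cannot be removed}

It remains to prove the last assertion of Theorem \ref{T3}. We use perturbations of the kind employed by Brendle \cite{Br} for the Yamabe equation.

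Let $n\ge4$, and let $\mathcal W$ be the Weyl tensor of $\mathbb S^2\times\mathbb S^{n-2}$ at a point. Put $T_{ij}=\mathcal W_{ikjl}x^kx^l$. This tensor is harmonic, trace-free and divergence-free, and $T_{ij}x^j=0$.

We have $|\partial T|\ge c|x|$. Indeed, if $\partial T$ vanishes at $x$, then $\mathcal W_{ikjl}x^l$ is totally antisymmetric, hence zero by the Bianchi identity. The space of such $x$ is invariant under $O(2)\times O(n-2)$. It contains neither factor, since $\mathcal W$ does not vanish on mixed planes. So it is zero.

Fix a small $s>0$, and a radial cutoff $\chi$ equal to $1$ on $B_s$ and supported in $B_{2s}$. For $r$ much smaller than $s$, define on $\R^n$
\[\ell=-\log(|x|^2+r^2),\qquad h=\chi\,\ell\,T,\qquad g=\exp h .\]
Then $\det g=1$ and $g_{ij}x^j=x_i$. So the volumes and perimeters of the balls $B_t$ are Euclidean, and so are the Laplacians of radial functions.

The tensor $h$ is trace-free and divergence-free. Its Laplacian $\Delta h=\big((\chi\ell)''+\frac{n+3}{|x|}(\chi\ell)'\big)T$ is bounded independently of $r$. Hence
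\[\Ric=-\tfrac12\Delta h+O(|h||\partial^2h|+|\partial h|^2)\]
is uniformly bounded. On $B_s$, the second order expansion of the scalar curvature \cite{Br} gives
\[\Sc=-\tfrac14|\partial h|^2+O(|h|^2|\partial^2h|+|h||\partial h|^2)\le-c\,\ell^2|x|^2 .\]

Let $U_1$ be a fixed bounded smooth radial function that vanishes on $B_{s/2}$, and whose Laplacian is nonnegative, compactly supported, and large on $B_{2s}\setminus B_s$. Let
\[U_2=-\varepsilon\,(\log^2r)\,|x|^4\chi_0(x/r),\]
where $\chi_0$ is a radial cutoff equal to $1$ on $B_2$ and supported in $B_3$. Then $|\Delta U_2|\le C\varepsilon\ell^2|x|^2$. With $U=U_1+U_2$ and $\varepsilon>0$ small and fixed, the complete metric $\tilde g=e^{2U}g$ has scalar curvature
\[e^{-2U}\big(\Sc-2(n-1)\Delta U-(n-1)(n-2)|\nabla U|^2\big)\le0 .\]
Uniformly in $r$, this metric has bounded Ricci curvature, is bounded in $C^1$, and is comparable to $g_0$. So it satisfies (A) after a rescaling that does not depend on $r$.

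For $t\le2r$, direct integration in the metric $\tilde g$ gives
\[\frac{P(B_t)}{I_0(|B_t|)}=1+\frac{4(n-1)}{n+4}\,U_2(t)+O\big(U_2(t)^2\big).\]
Choose $t=r(1+o(1))$ with $|B_t|=\omega_nr^n$. Then $D(r)\ge c\,r^4\log^2r$, and the fixed rescaling only changes $c$. This completes the proof of Theorem \ref{T3}. \qed

\end{document}
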